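# Repulsive Interactions, Self-Consistency, and the Existence of Incoherent Metals in Infinite Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a mixed valence lattice in infinite dimensions has an incoherent metallic phase with bands of finite width, purely repulsive interactions and nonzero hybridization. The model is the $U=\infty$ extended Hubbard model with $M$ additional screening bands. The criterion is $M(\delta/\pi)^2>1$, where $\delta<\pi/2$ is a phase shift obtained from a scalar equation. When it holds and the hybridization is small, the full dynamical mean field equations have a solution with a Curie valence susceptibility and a finite scattering rate at arbitrarily low temperature. For half-filled semicircular screening bands of half-width $D$, this covers repulsions with $\sin(\pi/2\sqrt M)<V/D<1/\sqrt2$. The proof replaces the perturbative scaling equations by exact inequalities and does not use bosonization.

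## A. Introduction

Whether a clean metal can stay incoherent down to zero temperature is a basic question about correlated electrons. Kotliar and Si [1,2] approached it from the atomic limit. In infinite dimensions a lattice reduces to an impurity in a self-consistent bath [3]. They argued that the amplitude for changing the valence of this impurity can renormalize to zero, producing an incoherent metallic state (IMS).

Their scaling equations are of low order in that amplitude. The initial conditions are known for a Lorentzian band, where the self-consistency is trivial and the IMS requires an attractive density interaction. For a bounded band and repulsive interactions, Ref. [1] estimated the initial conditions by second order perturbation theory and assumed that they can be matched to the scaling regime.

Screening channels give another route from repulsive forces. They have been studied for one impurity in a prescribed bath [4,5], and Ref. [1] noted that such models had not been derived from a lattice. Intersite repulsion can play a similar role [6].

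On lattices with a nontrivial self-consistency, the evidence for incoherent metals is largely numerical or approximate [7,8]. The Falicov–Kimball model is solved exactly, but it conserves the valence, and even a small hybridization has been expected to drive it away from its incoherent fixed point [9]. Likewise, Kugler and Kotliar [10] found that interorbital hopping generically turns the orbital-selective Mott phase into a Fermi liquid. The rigorous theory of the localization transition [11,12] treats inverse-square chains and spin-boson models. It relies on a prescribed pair interaction and on a symmetry between the competing configurations. Neither is available here.

In this paper we construct the IMS as a solution of the self-consistent fermionic problem with screening bands, and we determine an explicit part of its basin of attraction. No matching assumption is made. We use the chessboard estimate of Fröhlich and Lieb [13] and a block recursion modelled on that of Duminil-Copin, Garban and Tassion [12]. The main new step extracts the orthogonality exponent [14] inside the interacting model, by inserting a unitary operator into the trace. This requires only that the bath be uniformly close to a known one, and the self-consistency preserves that property.

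## B. The Local View of a Screened Mixed Valence Metal

**Lattice Model.** Each site has a $d$ orbital with no double occupancy, a $p$ orbital, and $M$ screening orbitals $f_a$, all of spin $\frac12$. With levels measured from the chemical potential,

$$
H_{\rm loc}=\epsilon_dn_d+\epsilon_pn_p+t\sum_\sigma(d^\dagger_\sigma p_\sigma+{\rm h.c.})+V_1n_dn_p+V_2\,{\bf S}_d\cdot{\bf S}_p+(\epsilon_f+Vn_d)\sum_{a=1}^Mn_{f_a}. \tag{1}
$$

We take $V>0$ and $V_2\ge0$. The $p$ and $f_a$ electrons hop within their own bands. The densities of states $\rho_p,\rho_f$ have zero mean and finite variance, and are otherwise arbitrary. For $M=0$ this is the two-band model of Refs. [1,2].

In infinite dimensions each orbital $c=p,f$ is coupled to a bath with hybridization function $\Delta_c$. A homogeneous paramagnetic solution satisfies [3]

$$
\Delta_c={\cal H}_c(i\omega-\epsilon_c-\Sigma_c),\qquad {\cal H}_c(\zeta)=\zeta-\Big[\int\frac{\rho_c(E)\,dE}{\zeta-E}\Big]^{-1} \tag{2}
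$$

at all Matsubara frequencies. Here $\Sigma_c=i\omega-\epsilon_c-\Delta_c-1/G_c$, and $G_c$ is the exact impurity Green function. We call $\Delta_c$ *causal* if $\Delta_c(z)=\int d\nu(E)/(z-E)$, with $\nu\ge0$ of mass at most the variance of $\rho_c$. The function ${\cal H}_c$ is itself of this form.

**Frozen Valence.** Suppose $n_d$ is static and equals 1 with probability $w\in(0,1)$. Then $\Sigma_f$ has the Falicov–Kimball form [9], and Eq. (2) becomes the scalar equation $\Delta=\Psi_\omega(\Delta)$:

$$
\Sigma^{\rm FK}_\omega(\Delta)=wV+\frac{w(1-w)V^2}{i\omega-\epsilon_f-(1-w)V-\Delta},\qquad
\Psi_\omega(\Delta)={\cal H}_f\big(i\omega-\epsilon_f-\Sigma^{\rm FK}_\omega(\Delta)\big). \tag{3}
$$

Let $\Delta^*$ be a causal solution and $\Sigma^*$ its self-energy. Put $g^*(\omega)=[\epsilon_f+V/2+\Delta^*(i\omega)-i\omega]^{-1}$. We call the point $(\epsilon_f,V,w)$ *admissible* if

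- (a) $\Delta^*(i\omega)$ has a finite limit with negative imaginary part as $\omega\to0^+$;
- (b) $\sup_{\omega>0}V|g^*(\omega)|/2<1$.

Condition (a) says that the frozen valence solution is a metal. By (b), the change of phase shift between the two valences lies in $(0,\pi/2)$. It defines the exponent $\alpha$:

$$
\delta=\arg\frac{1+Vg^*(0^+)/2}{1-Vg^*(0^+)/2},\qquad \alpha=M\,\frac{\delta^2}{\pi^2}. \tag{4}
$$

**Results.**

**Theorem 1.** *Let $(\epsilon_f,V,w)$ be admissible with $\alpha>1$. There are $t_0>0$ and $C$, depending only on this point, $M$ and $\rho_f$, with the following property. For $|t|\le t_0$, every temperature $T>0$, and any $\rho_p,\epsilon_p,V_1$ and $V_2\ge0$, there are a level $\epsilon_d$ and a causal solution of Eq. (2) with $\langle n_d\rangle=w$ and*

$$
|\Sigma_f-\Sigma^*|+|\Delta_f-\Delta^*|\le C|t|\quad\text{at every Matsubara frequency}, \tag{5}
$$

$$
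\langle n_d(\tau)n_d(0)\rangle-w^2\ge w(1-w)-C|t|\quad\text{for all }\tau. \tag{6}
$$

By (a) and Eq. (3), ${\rm Im}\,\Sigma^*(i0^+)<0$. For small $t$, Eq. (5) therefore keeps both $-{\rm Im}\,G_f(i\pi T)$ and $-{\rm Im}\,\Sigma_f(i\pi T)$ bounded away from zero as $T\to0$. The solution is a metal but not a Fermi liquid. Equation (6) gives a local valence susceptibility of order $1/T$, although $n_d$ is not conserved.

The second result shows that $\epsilon_d$ need not be finely tuned.

**Theorem 2.** *Let $\rho_f$ be a semicircle of half-width $D$, let $M\ge5$, and let*

$$
\sin\frac{\pi}{2\sqrt M}<\frac VD<\frac1{\sqrt2}. \tag{7}
$$

*Then $(-V/2,V,\frac12)$ is admissible with $\alpha>1$. Moreover, the point $\epsilon_d=-MV$, $\epsilon_f=-V/2$, $t=V_1=V_2=0$ has a neighborhood in the space of all couplings with $V_2\ge0$ in which the following holds. At every sufficiently low temperature, Eq. (2) has a solution with valence $w$ near $\frac12$ that obeys Eqs. (5) and (6).*

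## C. The Low Energy Behavior in a Given Bath

In this section the baths have finitely many levels, and all constants are independent of their number. Fix an admissible point with $\alpha>1$. The screening data are *$\eta$-close* if $\epsilon_f$, $V$ and all Matsubara values of $\Delta_f$ are within $\eta$ of their values at that point. Nothing is assumed about the $p$ bath.

**Sum over Histories.** Let $H$ be the impurity Hamiltonian, $H_t$ its $d$–$p$ hybridization term, and $Z={\rm Tr}\,e^{-\beta H}$. Expanding in $H_t$ gives

$$e^{-LH}=\int{\cal D}n\,K[n],$$

a sum over histories $n(\tau)\in\{0,1\}$ of the valence. A closed history of length $\beta$ has weight

$$
{\rm Tr}\,K[n]=Z_{dp}[n]\,Z_f[n]^{2M}\ge0. \tag{8}
$$

The sign of $Z_{dp}$ follows from the argument of Ref. [15]. Write $d$, $p$ and the $p$ bath as an open chain with negative hoppings, and order all up spin operators before the down spin ones. The hoppings then have nonpositive matrix elements. So does the spin flip term, because $S_d^+S_p^-=-(d^\dagger_\uparrow p_\uparrow)(p^\dagger_\downarrow d_\downarrow)$ and $V_2\ge0$. Hence $Z_{dp}\ge0$.

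The real number $Z_f[n]$ is the trace for one species of free fermions with Hamiltonian $h+v(\tau)|f\rangle\langle f|$. Here $v=V(n-\frac12)$, and $h$ is a real matrix with

$$
g(\omega)\equiv\langle f|(h-i\omega)^{-1}|f\rangle=[\epsilon_f+V/2+\Delta_f(i\omega)-i\omega]^{-1}.
$$

We regard $g$ and $v$ as operators on antiperiodic functions of $\tau$. For small $\eta$, condition (b) gives $\|gv\|\le q<1$ for *every* history. Thus $1+gv$ has a uniformly bounded inverse, and $Z_f[n]\ne0$.

Let $m$ be the fraction of the time that a closed history spends in its minority valence.

**Proposition.** *There are $\eta,t_0>0$ and $C$ such that $\langle m\rangle\le C|t|$ whenever the screening data are $\eta$-close and $|t|\le t_0$. This holds for all $\beta,\epsilon_d,\epsilon_p,V_1$, all $V_2\ge0$, and all $p$ baths.*

**Fugacities.** For a functional $F\ge0$ of the history on an interval of length $L$, put $K(F)=\int{\cal D}n\,F[n]K[n]$ and

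$$
\|F\|=\Big[Z^{-1}{\rm Tr}\,\big(K(F)^\dagger K(F)\big)^{N/2}\Big]^{1/N},\qquad N=\beta/L. \tag{9}
$$

This is a normalized Schatten norm, with three properties.

1. It obeys the triangle inequality, and $\|1\|=1$.
2. By Hölder's inequality, $\langle F\rangle\le\|F\|$. Also $\|F_1F_2\|\le\|F_1\|\|F_2\|$ when $F_1,F_2$ live on disjoint subintervals. Inserting a unitary operator between the factors does not change this bound.
3. If $N$ is an even integer, $\|F\|^N$ is the average of a product of $N$ copies of $F$, alternately reflected in time. By Eq. (8), $\|F\|$ is then increasing in $F$.

Let $\Lambda$ be a large power of two and $L_*$ a long time, both fixed below. For $\beta\ge4L_*$, choose $L_0\in[L_*,2L_*)$ with $\beta/L_0$ a power of two. Divide the time circle into blocks of length $L_l=\Lambda^lL_0$, for each level $l$ with $4L_l\le\beta$.

The *type* of a level 0 block is its initial valence. The type of a higher block is the majority type of its $\Lambda$ sub-blocks, with ties resolved as 0. A *kink* is a pair of adjacent blocks of different types. Let $m_l$ be the fraction of a level $l$ block on which $n(\tau)$ differs from the type. The running charges are

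$$
y_l=\|{\bf 1}_{\rm kink\ at\ level\ }{}_l\|,\qquad \kappa_l=\|m_l\|.
$$

At level 0 both functionals are bounded by the number of jumps. On an interval of length $L$, that number corresponds to the operator $-\int_0^Le^{-(L-\tau)H}H_te^{-\tau H}d\tau$. Since $\|H_t\|\le2|t|$,

$$
y_0,\ \kappa_0\le8L_*|t|. \tag{10}
$$

**Scaling Inequalities.** Consider a kink of level $l+1$, which consists of $2\Lambda$ sub-blocks. If it contains no two disjoint kinks of level $l$, it contains exactly one. The only other possibilities are no kink at all or a single deviating sub-block, and neither changes a majority.

We call the two sub-blocks of this single kink its *core*. The change of type occurs at least $\Lambda/2$ sub-blocks from either end. We call the kink *clean* if the $m_l$ of the sub-blocks outside the core sum to at most $\vartheta$.

**Lemma.** *Let $1<\alpha'<\alpha$. For every sufficiently large $\Lambda$ there are $\eta,\vartheta>0$ and $L_*$ such that the indicator $F$ of a clean kink of level $l+1$, with given core and orientation, obeys $\|F\|\le\Lambda^{-\alpha'}y_l$.*

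We first show that the Lemma implies the Proposition. There are at most $4\Lambda$ choices of core and orientation, and at most $2\Lambda^2$ pairs of disjoint kinks. A single kink that is not clean has $\vartheta^{-1}\sum m_l>1$. Also, $m_{l+1}$ is at most the average of the $m_l$ plus the number of level $l$ kinks in the block. Properties 1–3 then give

$$
y_{l+1}\le\Big(4\Lambda^{1-\alpha'}+\frac{4\Lambda^2}{\vartheta}\kappa_l+2\Lambda^2y_l\Big)y_l,\qquad
\kappa_{l+1}\le\kappa_l+\Lambda y_l. \tag{11}
$$

These inequalities take the place of the scaling equations of Ref. [1]. They include all orders in the fugacity.

Fix $\Lambda$ with $4\Lambda^{1-\alpha'}\le\frac14$. For small $t$, Eqs. (10) and (11) give by induction

$$y_l\le2^{-l}y_0,\qquad \kappa_l\le\kappa_0+2\Lambda y_0.$$

At the last level the circle has fewer than $4\Lambda$ blocks. Hence $\langle m\rangle\le\kappa_l+4\Lambda y_l\le C|t|$. If $\beta<4L_*$, the mean number of jumps is at most $2\beta|t|$, which gives the same bound. This proves the Proposition, given the Lemma.

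**The Anomalous Dimension.** We prove the Lemma in five steps.

*(i) Inserting a unitary.* Let $u$ be a unitary on the one-body space of a screening channel. Apply $u$ to the up spin and its complex conjugate to the down spin, in each of the $M$ bands.

Let $K'$ be the evolution over the interval of length $2L_{l+1}$ with this operator inserted at the later end of the core. In $K'$ the only constraint on the history is that the core be a kink. With $N=\beta/2L_{l+1}$, property 2 gives

$$
{\rm Tr}\,(K'^\dagger K')^{N/2}\le y_l^NZ .
$$

The left side is a sum over closed histories with weights ${\rm Tr}K[n]\,|r[n]|^{2M}\ge0$. Here $r[n]$ is the factor by which $Z_f[n]$ changes when $u$ and $u^\dagger$ are inserted alternately at $N$ times $\tau_j$. It is therefore enough to find $u$ such that

$$
|r[n]|^{2M}\ge\Lambda^{\alpha'N} \tag{12}
$$

for every history made of $N$ alternately reflected clean kinks.

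Let ${\cal C}=(\partial_\tau+h)^{-1}$. Wick's theorem and the resolvent identity give

$$
r=\det[1+({\bf u}-1){\cal P}],\qquad {\cal P}={\cal P}^0+Y^\dagger v(1+gv)^{-1}X. \tag{13}
$$

These matrices act on $N$ copies of the subspace that $u$ rotates. The matrix ${\bf u}$ is block diagonal with blocks $u,u^\dagger$, and ${\cal P}^0_{jj'}=-{\cal C}(\tau_j-\tau_{j'}-0)$. The operators $X$ and $Y$ send a vector $\varphi$ in copy $j$ to the functions $\langle f|{\cal C}(\tau-\tau_j)|\varphi\rangle$ and $\langle f|{\cal C}(\tau_j-\tau)|\varphi\rangle$.

*(ii) The bath at low energy.* Measure time in units of the core length $\ell=2L_l$, so that $h\to\ell h$ and $|f\rangle\to\sqrt\ell\,|f\rangle$. Put $W=\Lambda/8$ and define $B$ by $Be^B=W$.

The $\tau_j$ are at least $2W$ apart. On $1<\pm(\tau-\tau_j)<W$ the potential equals a constant $v_\pm$, except on a set of measure at most $\vartheta$. The two constants are $V/2$ and $-V/2$, in an order that alternates with $j$.

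Write $g^*(0^+)=g_0+i\pi\rho_0$, where $\rho_0>0$. As $\eta\to0$ and $L_*\to\infty$, we have $g(\omega)\to g_0+i\pi\rho_0\,{\rm sgn}\,\omega$ uniformly on bounded sets of rescaled Matsubara frequencies.

In the same limit the spectral measure of $|f\rangle$ tends to $\rho_0\,dE$ against continuous functions of compact support. To see this, note that the functions $\langle f|(h-z)^{-1}|f\rangle$ map the upper half plane into itself and so form a normal family. Any limit equals $g_0+i\pi\rho_0$ on an infinite arithmetic progression along the imaginary axis. Such a set violates the Blaschke condition, so the limit is constant.

Below we choose $B$ first and $\eta,\vartheta,L_*$ afterwards. Errors that vanish at fixed $B$ are absorbed into the displayed ones. Constants do not depend on $B$, $N$ or the history.

*(iii) Wave packets.* Fix a small $\lambda>0$ and a large $k_0$. Take a smooth real function $\chi$, supported in $(0,1)$, with

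$$\sum_{i\in\mathbb Z}\chi\big(x+i(1-\lambda)\big)^2=\frac1{1-\lambda}.$$

Let $k$ run over the multiples of $2\pi/[(1-\lambda)B]$ with $|k|\le k_0$, and put $s=\frac12+ik$. Define

$$
e^k_\pm(\tau)=\frac{\chi(B^{-1}\ln|\tau|)}{\sqrt B}\,|\tau|^{-s}\,\Theta(\pm\tau),\qquad
|\varphi^k_\pm\rangle=\frac{\chi(-B^{-1}\ln|h|)}{\sqrt{\rho_0B}}\,|h|^{s-1}\,\Theta(\pm h)|f\rangle .
$$

The $e^k_\pm$ are orthonormal and vanish on the core. Their translates to the $\tau_j$ define an isometry ${\cal E}$ from coefficient vectors to antiperiodic functions. The Gram matrix of the $\varphi^k_\pm$ tends to the identity by (ii), so we may orthonormalize them at negligible cost.

Put $\psi(\omega)=B^{-1/2}\chi(-B^{-1}\ln|\omega|)$ and $\mu(\omega)=\min(e^{B/2},|\omega|^{-1/2},|\omega|^{-1})$. Then

$$
\begin{aligned}
\int e^{i\omega\tau}e^k_\pm(\tau)\,d\tau&=\Gamma(1-s)(\mp i\omega)^{s-1}\psi(\omega)+O(B^{-3/2}\mu),\\
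\langle f|(h-i\omega)^{-1}|\varphi^k_\pm\rangle&=\pm\sqrt{\rho_0}\,\Gamma(s)\Gamma(1-s)(\mp i\omega)^{s-1}\psi(\omega)+O(B^{-3/2}\mu).
\end{aligned} \tag{14}
$$

In the second line we first replace the spectral measure by $\rho_0\,dE$. The errors are then estimated in three ranges.

- For $e^{-B}\le|\omega|\le1$, substitute $x=|\omega\tau|$ or $x=|E/\omega|$ and freeze $\chi$ at $x=1$. This gives the main terms and changes $\chi$ by at most $C|\ln x|/B$. In the first integral, the remainder on $x>1$ is bounded after one integration by parts.
- For $|\omega|<e^{-B}$, we have $\psi=0$. Take absolute values and use $|\chi(x)|\le C(1-x)$.
- For $|\omega|>1$, again $\psi=0$. Use $|\chi(x)|\le Cx$, with one integration by parts in the first line and $|E-i\omega|\ge|\omega|$ in the second.

To sum these errors over the insertions we use the large sieve inequality [16]. For points at least $2W$ apart and any frequency interval $I$ of length $1/W$, it states that

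$$
\beta^{-1}\sum_{\omega\in I}\Big|\sum_ja_je^{i\omega\tau_j}\Big|^2\le\frac CW\sum_j|a_j|^2 .
$$

For a partition into such intervals, $W^{-1}\sum_I\sup_I\mu^2\le CB$. The translates of one error term therefore form an operator of norm $O(B^{-1})$. There are $O(B)$ packets, so all the errors together have norm $O(B^{-1/2})$.

On the main terms of Eq. (14), $g$ acts as $g_0+i\pi\rho_0\,{\rm sgn}\,\omega$. Hence, up to $O(B^{-1/2})$ in operator norm,

$$X={\cal E}\hat X,\qquad Y={\cal E}\hat Y,\qquad g{\cal E}={\cal E}\hat g,\qquad v{\cal E}={\cal E}\hat v .$$

The last relation holds for small $\vartheta$ because the packets are bounded and different $j$ have disjoint supports. The hatted matrices are diagonal in $j$ and $k$. In the basis $(+,-)$, with $c=\cosh\pi k$ and $\theta=\tanh\pi k$, they are $\hat v={\rm diag}(v_+,v_-)$ and

$$
\hat X=\sqrt{\rho_0}\,\Gamma(s)\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad
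\hat Y=\sqrt{\rho_0}\,\Gamma(s)\begin{pmatrix}0&-1\\1&0\end{pmatrix},\quad
\hat g=g_0+\pi\rho_0\begin{pmatrix}i\theta&1/c\\-1/c&-i\theta\end{pmatrix}.
$$

Both $1+gv$ and $1+\hat g\hat v$ have bounded inverses, so the approximation passes to the inverses. In this way the unknown history inside the cores drops out.

Finally, the packets have energies $|E|\ge e^{-B}$, and $2We^{-B}=2B$. Thus ${\cal P}^0={\rm diag}(0,1)+O(e^{-2B})$.

*(iv) The two by two problem.* Put $x_\pm=\pi\rho_0v_\pm/(1+g_0v_\pm)$, so that $|\arctan x_+-\arctan x_-|=\delta$. Using $|\Gamma(s)|^2=\pi/c$ and $\theta^2+c^{-2}=1$ in Eq. (13), we find that ${\cal P}$ is within $O(B^{-1/2})$ of the block diagonal matrix with blocks

$$
{\cal P}_k=\frac1{1+x_+x_-+i\theta(x_+-x_-)}\begin{pmatrix}-x_-/c\\1-i\theta x_-\end{pmatrix}\begin{pmatrix}-x_+/c,&1+i\theta x_+\end{pmatrix}. \tag{15}
$$

This matrix has rank one and trace one. Its column and row have squared lengths $1+x_-^2$ and $1+x_+^2$. Therefore

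$$
\|{\cal P}_k\|^{-2}=1-\frac{\sin^2\delta}{\cosh^2\pi k},\qquad \det[1+(u_k-1){\cal P}_k]={\rm Tr}\,u_k{\cal P}_k .
$$

Choose $u_k\in U(2)$ to rotate the column into the direction of the adjoint of the row. The determinant then has modulus $\|{\cal P}_k\|\ge1$. Let $u=\bigoplus_ku_k$ on the packets and $u=1$ elsewhere. A reflected kink has $x_+\leftrightarrow x_-$, which sends ${\cal P}_k$ to ${\cal P}_k^\dagger$, so $u^\dagger$ gives the same modulus there.

*(v) The exponent.* The blocks $1+(u_k-1){\cal P}_k$ are bounded and have determinants of modulus at least one, so their inverses are bounded. The error in ${\cal P}$ thus lowers $\ln|r|$ by at most $O(B^{-1/2})$ per dimension, and there are $O(NB)$ dimensions. Hence

$$
\frac{\ln|r|}N\ge(1-\lambda)B\int_{-k_0}^{k_0}\frac{dk}{2\pi}\ln\|{\cal P}_k\|-o(B).
$$

For $\delta<\pi/2$,

$$\int_{-\infty}^\infty\ln\Big(1-\frac{\sin^2\delta}{\cosh^2x}\Big)dx=-2\delta^2,$$

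as one checks by differentiating in $\delta$. The integral over all $k$ is therefore $\delta^2/2\pi^2=\alpha/2M$. Since $\ln\Lambda=B+O(\ln B)$, Eq. (12) follows on taking $\lambda$ small, $k_0$ large, and then $\Lambda$ large. This proves the Lemma. ∎

## D. The Self-Consistent Bath and the Basin of Attraction

**Local Correlation Functions.** Assume the hypotheses of the Proposition and let $w=\langle n_d\rangle$. Let $b\in\{0,1\}$ be the majority valence of a closed history. By translation invariance, $n(\tau)\ne b$ with probability $\langle m\rangle$. Hence

$$
\langle n_d(\tau)n_d(0)\rangle=w-\tfrac12\langle|n(\tau)-n(0)|\rangle\ge w-\langle m\rangle,
$$

which is Eq. (6).

In a given history the $f$ propagator is $-R$, with $R=(g^{-1}+v)^{-1}$ uniformly bounded. Let $R_b$ be its value for the constant history $b$, and put $v'=V(n-b)$. Then

$$
R=R_b-R_bv'R_b+R_bv'Rv'R_b .
$$

Take the diagonal element in a normalized plane wave $e_\omega$. We have $|R_b(\omega)|\le C/(1+|\omega|)$, $|\langle e_\omega,v'e_\omega\rangle|=Vm$ and $\|v'e_\omega\|^2=V^2m$. Also, the probability of $b=1$ is within $\langle m\rangle$ of $w$. Averaging over histories gives

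$$
\Big|G_f-\frac{1-w}{i\omega-\epsilon_f-\Delta_f}-\frac w{i\omega-\epsilon_f-V-\Delta_f}\Big|\le\frac{C|t|}{1+\omega^2}.
$$

By (a), the sum of the two fractions has modulus at least $C^{-1}/(1+|\omega|)$. Inverting, we obtain for small $t$

$$
|\Sigma_f-\Sigma^{\rm FK}_\omega(\Delta_f)|\le C|t|, \tag{16}
$$

uniformly in frequency and temperature.

**Self-Consistency.** At fixed $\beta$, the Matsubara values of causal functions form a compact convex set in the supremum norm. Finite baths are dense in this set.

The impurity correlation functions extend continuously to it. Indeed, the expansion in the coupling to the baths converges uniformly, because that coupling is a bounded operator. Each term is continuous by dominated convergence. By the Peierls–Bogoliubov inequality, the partition function is at least its value without the coupling. Hence Eqs. (6) and (16) hold for general baths, after halving $\eta$.

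The logarithm of the partition function is strictly convex in $\epsilon_d$, and $\langle n_d\rangle$ decreases from 1 to 0. So each pair of baths determines, continuously, a unique level $\tilde\epsilon$ at which $\langle n_d\rangle=w$.

Compute $\Sigma_p,\Sigma_f$ at this level and define new baths by the right side of Eq. (2). Impurity self-energies are analytic with ${\rm Im}\,\Sigma\le0$ in the upper half plane, so the new baths are causal. The self-energies are bounded at each frequency because the local couplings are bounded operators. The resulting map of baths is therefore continuous.

For each $\omega\ge0$, $\Psi_\omega$ is a holomorphic map of the lower half plane into itself, with interior fixed point $\Delta^*(i\omega)$. It is not a Möbius map, since ${\cal H}_f$ is Möbius only when $\rho_f$ consists of two atoms. The Schwarz–Pick lemma gives $|\Psi_\omega'(\Delta^*)|<1$.

This derivative is continuous in $\omega$ and vanishes at infinity, and the second derivative is uniformly bounded nearby. So there are $\eta'<\eta$ and $q'<1$ such that $|\Psi'_\omega|\le q'$ within distance $\eta'$ of $\Delta^*$, for all $\omega$. Together with Eq. (16), this gives

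$$
\sup|\Delta_f^{\rm new}-\Delta^*|\le q'\sup|\Delta_f-\Delta^*|+C|t|. \tag{17}
$$

For small $t$ the map therefore preserves the set on which $\sup|\Delta_f-\Delta^*|\le\eta'$ and $\Delta_p$ is any causal function. Schauder's theorem gives a fixed point. At that point Eqs. (16) and (17) imply Eq. (5). This proves Theorem 1. ∎

**The Semicircular Band.** Use units with $D=2$, so that Eq. (2) reads $\Delta_f=G_f$. For $\epsilon_f=-V/2$, put $A=i\omega-\Delta^*$. Then

$$
\Delta^*=\frac{1-w}{A+V/2}+\frac w{A-V/2}. \tag{18}
$$

At $w=\frac12$ we have $A=ia$, with $\omega=a\,[1-(a^2+V^2/4)^{-1}]$. Hence $a\ge a(0)=\sqrt{1-V^2/4}$, and conditions (a) and (b) hold for $V<\sqrt2$. Equation (4) gives $\tan(\delta/2)=V/2a(0)$, that is,

$$\sin(\delta/2)=V/D .$$

Admissibility and $\alpha>1$ thus hold in the window (7). For five bands this is approximately $0.646<V/D<0.707$. The lower limit decreases as $\pi/2\sqrt M$.

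**Extent of the Phase.** It remains to prove the second part of Theorem 2. Changing a frozen valence from 0 to 1 costs each screening species the free energy

$$
\phi=\frac V2-T\sum_\omega\ln\Big|\frac{i\omega-\epsilon_f-V-\Delta_f}{i\omega-\epsilon_f-\Delta_f}\Big| .
$$

This is continuous in the screening data, uniformly at low $T$.

Put $x=\epsilon_d+2M\phi$. Up to a term independent of $\epsilon_d$, the impurity free energy differs from $\min(0,x)$ by at most $\gamma=C(|t|+|V_1|+V_2+T)$. It is concave in $x$, with derivative $\langle n_d\rangle$. Hence $\langle n_d\rangle\le2\gamma/x$ for $x>0$, and $1-\langle n_d\rangle\le2\gamma/|x|$ for $x<0$. For $\frac14\le w\le\frac34$ this gives

$$
|\tilde\epsilon+2M\phi|\le8\gamma. \tag{19}
$$

Let $\phi_0(w)$ be the $T\to0$ limit of $\phi$ on the solution of Eq. (18). Then $\phi_0(\frac12)=V/2$. Differentiating Eq. (18) gives

$$
\phi_0'(\tfrac12)=\int\frac{d\omega}{2\pi}\,\frac{V^2}{(a^2+V^2/4)^2\,(1-J)},\qquad J=\frac{V^2/4-a^2}{(a^2+V^2/4)^2}<0,
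$$

so $\phi_0'(\frac12)>0$. Choose $w_-<\frac12<w_+$ close to $\frac12$, so that

$$-2M\phi_0(w_+)<-MV<-2M\phi_0(w_-).$$

We take them close enough that the set of baths used above stays invariant for all $w\in[w_-,w_+]$ and all nearby couplings.

Now hold $\epsilon_d$ fixed and make $w$ a further variable of the map. Send $w$ to the point of $[w_-,w_+]$ nearest to $w+\tilde\epsilon-\epsilon_d$. Schauder's theorem again gives a fixed point. By the contraction estimate, its screening bath is within $C|t|$ of the frozen valence solution for its own $(\epsilon_f,V,w)$.

A fixed point with $w=w_+$ would need $\tilde\epsilon\ge\epsilon_d$. Equation (19) excludes this for couplings near the stated point and $T$ small. The case $w=w_-$ is excluded in the same way. So $w$ is interior and $\tilde\epsilon=\epsilon_d$. This proves Theorem 2. ∎

The argument never solves the hybridizing channel. That channel may develop a Kondo effect and reshape its own bath at very low energies, but it enters only through Eq. (8) and the norm of $H_t$. The proof of Theorem 1 also does not use the equivalence of the screening bands. For inequivalent admissible bands the criterion is $\sum_a(\delta_a/\pi)^2>1$. There is no conflict with Ref. [10], whose argument assumes that an impurity with finite low energy hybridization is a Fermi liquid. That assumption fails here.

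The results have definite limits. They need at least five screening bands, so they do not decide the proposal of Ref. [1] for $M=0$. The threshold $t_0$ is not computed, and $\alpha>1$ is shown only to be sufficient. We do not determine whether the $d$ spin is screened, which distinguishes the two kinds of IMS in Ref. [1]. Nor do we exclude other solutions of Eq. (2), or ordered states of lower free energy. Like the paramagnetic Mott insulator, the incoherent metal is established as a homogeneous solution of the infinite-dimensional theory.

## References

1. G. Kotliar and Q. Si, *Quantum chemistry, anomalous dimensions, and the breakdown of Fermi liquid theory in strongly correlated systems*, Phys. Scr. **T49**, 165 (1993).
2. Q. Si and G. Kotliar, Phys. Rev. Lett. **70**, 3143 (1993); Phys. Rev. B **48**, 13881 (1993); Q. Si, cond-mat/9609210.
3. A. Georges, G. Kotliar, W. Krauth and M. J. Rozenberg, Rev. Mod. Phys. **68**, 13 (1996).
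4. I. E. Perakis, C. M. Varma and A. E. Ruckenstein, Phys. Rev. Lett. **70**, 3467 (1993); T. Giamarchi, C. M. Varma, A. E. Ruckenstein and P. Nozières, *ibid.* **70**, 3967 (1993).
5. L. Borda, A. Schiller and A. Zawadowski, arXiv:0805.1868; A. Kiss, Y. Kuramoto and J. Otsuki, arXiv:1507.08148.
6. Q. Si and J. L. Smith, Phys. Rev. Lett. **77**, 3391 (1996).
7. Q. Si, M. J. Rozenberg, G. Kotliar and A. E. Ruckenstein, Phys. Rev. Lett. **72**, 2761 (1994); L. Craco, cond-mat/9903401.
8. M. Jarrell, H. Pang, D. L. Cox and K. H. Luk, Phys. Rev. Lett. **77**, 1612 (1996).
9. U. Brandt and C. Mielsch, Z. Phys. B **75**, 365 (1989); J. K. Freericks and V. Zlatić, Rev. Mod. Phys. **75**, 1333 (2003).
10. F. B. Kugler and G. Kotliar, Phys. Rev. Lett. **129**, 096403 (2022).
11. J. Fröhlich and T. Spencer, Commun. Math. Phys. **84**, 87 (1982); J. Z. Imbrie and C. M. Newman, *ibid.* **118**, 303 (1988); H. Spohn, *ibid.* **123**, 277 (1989); V. Betz, B. Hinrichs, M. N. Kraft and S. Polzer, arXiv:2501.19362; D. Bhattacharya, arXiv:2610.36131.
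12. H. Duminil-Copin, C. Garban and V. Tassion, arXiv:2011.04642.
13. J. Fröhlich and E. H. Lieb, Commun. Math. Phys. **60**, 233 (1978).
14. P. W. Anderson, Phys. Rev. Lett. **18**, 1049 (1967); P. Nozières and C. T. De Dominicis, Phys. Rev. **178**, 1097 (1969). For the unitary relating the two Fermi seas, see K. D. Schotte and U. Schotte, Phys. Rev. **182**, 479 (1969). For a related spectral calculation of the exponent, see M. Gebert, H. Küttler, P. Müller and P. Otte, J. Spectr. Theory **6**, 643 (2016).
15. E. Lieb and D. Mattis, Phys. Rev. **125**, 164 (1962); J. Yoo, S. Chandrasekharan, R. K. Kaul, D. Ullmo and H. U. Baranger, J. Phys. A **38**, 10307 (2005).
16. H. L. Montgomery and R. C. Vaughan, Mathematika **20**, 119 (1973).
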